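\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\glp}{\mathsf{GLP}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\ea}{\mathrm{EA}}
\newcommand{\UTB}{\mathsf{UTB}}
\newcommand{\On}{\mathsf{On}}
\newcommand{\W}{\mathbb W}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathsf T}
\newcommand{\PP}{\mathbf P}
\newcommand{\SG}{\mathbf S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Consistency sequences in arbitrary Japaridze algebras and in arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The consistency orderings of a Japaridze algebra are given by $b<_\xi a\Leftrightarrow a\leq\la\xi\ra b$. Fern\'andez-Duque and Joosten computed the ranks $o_\xi(A)$ of a worm $A$ among all worms, and showed that the resulting sequences are the exact $\ell$-sequences. We remove the restriction to worms. Over all Japaridze algebras of a given length, the sequences of ordinal ranks are precisely the $\ell$-sequences, exact or not.

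We then consider all recursively enumerable theories over arithmetic with iterated truth predicates. If the language has a free predicate, a worm keeps the rank $o_\xi(A)$ when arbitrary theories are allowed below it, and the sequences of sound theories are precisely the $\ell$-sequences of recursive ordinals.

Without the free predicate this fails, and for modalities below $\Gamma_0$ we find exactly where. Let $\kappa$ be least with $2\cdot\kappa\geq 1+\xi$. The rank of $A$ is $o_\xi(A)$ if $o_\xi(A)\leq\omega\cdot\kappa$, and otherwise $A$ starts an infinite descending chain.
\end{abstract}

\section{Introduction}

The provability logic $\glp_\Lambda$ has a modality $[\xi]$ for each ordinal $\xi<\Lambda$, and its algebraic models are called \emph{Japaridze algebras}. Each of them carries the orderings $b<_\xi a\Leftrightarrow a\leq\la\xi\ra b$. In arithmetic, $b<_\xi a$ says that $a$ proves the $\xi$-th reflection principle for $b$.

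The best understood elements are the \emph{worms} $\la\xi_n\ra\ldots\la\xi_1\ra\top$. Beklemishev \cite{Bek05} computed the order-type of $<_\xi$ on worms with all modalities at least $\xi$. Fern\'andez-Duque and Joosten \cite{FJ} gave a calculus for the $<_\xi$-rank $o_\xi(A)$ of any worm $A$ among all worms. They also characterized the \emph{consistency sequences} $\la o_\xi(A)\ra_\xi$ by the equations $o_{\xi+\eta}(A)=\ell^\eta o_\xi(A)$, where the $\ell^\eta$ are the hyperlogarithms. That theorem is confined to worms in two ways. The element whose rank is taken must be a worm, and so must the elements placed below it. In this paper we lift both restrictions. Write $\rho_\xi(a)$ for the $<_\xi$-rank of $a$ in the whole algebra under consideration.

Our first result needs no hypothesis on $\Lambda$ or on the algebra. A sequence of ordinals has the form $\la\rho_\xi(a)\ra_{\xi<\Lambda}$, for some element $a$ of some Japaridze algebra, if and only if it is an \emph{$\ell$-sequence} in the sense of \cite{FJmod} (Theorem \ref{thm:general}).

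Our second result concerns the algebra of all recursively enumerable theories under the transfinite reflection principles of Beklemishev and Pakhomov \cite{BP}. Suppose that the language has a free predicate and that the hierarchy starts at $\Pi_3$. Then every worm has $\rho_\xi(A)=o_\xi(A)$, so that no choice of artificial theories gives a longer chain than the worms do. Moreover, the consistency sequences of sound theories are exactly the $\ell$-sequences of recursive ordinals (Theorems \ref{thm:worms} and \ref{thm:spectra}).

One would like to have this in pure arithmetic as well. Our third result shows that it is false there, and gives the exact range in which the calculus of \cite{FJ} survives (Theorem \ref{thm:threshold}). For instance, when $\la n\ra$ is $\Pi_{n+1}$-reflection over elementary arithmetic,
\[
\rho_n(A)=\begin{cases}o_n(A)&\text{if }o_n(A)\leq\omega\cdot(\lfloor n/2\rfloor+1),\\ \infty&\text{otherwise,}\end{cases}
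\]
where $\infty$ signals an infinite descending chain. The theorem covers all modalities below $\Gamma_0$. It is about worms: we do not determine the sequences of arbitrary theories in pure arithmetic.

Two lines of earlier work are close to ours. Joosten \cite{Joo} and Beklemishev \cite{Bek22} showed that the \emph{conservativity spectra} of theories are the $\ell$-sequences. A spectrum records which stages of a fixed progression, along a fixed notation system, a theory proves. Ranks use no notation system and take all theories into account, and Theorem \ref{thm:threshold} shows that the two invariants differ. Pakhomov and Walsh \cite{PW} proved that $\Pi^1_1$-reflection is well-founded on sound theories and computed the ranks of its iterates. Lemma \ref{lem:wf} is their argument, and Lemma \ref{lem:compare} builds on their technique. Descending chains for consistency are due to Friedman, Smory\'nski and Solovay, and for $\Sigma_1$-reflection to Pakhomov and Walsh; see \cite{PW}.

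Ranks in well-founded Magari algebras are also used in \cite{Sha}, and ranks of points in topological models in \cite{BG}. The rate of two quantifiers for each factor $\omega$ in our threshold is familiar from computable structure theory \cite{AK}, which is applied to iterated reflection in \cite{PRR}.

\paragraph{Layout.} Section \ref{sec:prelim} fixes notation and collects known facts on worms. Section \ref{sec:general} characterizes consistency sequences in arbitrary algebras. Section \ref{sec:theories} sets up the algebras of theories. Their ranks are computed in Section \ref{sec:free} with a free predicate and in Section \ref{sec:pure} without one.

\section{Reflection algebras and worms}\label{sec:prelim}

We first define ranks in a general setting, and then review the ordinal functions that describe them.

\subsection{Algebras and their ranks}

\begin{definition}
A \emph{reflection algebra} of length $\Lambda>0$ is a meet-semilattice with a top element $\top$ and monotone operators $\la\xi\ra$, $\xi<\Lambda$, such that $\la\xi\ra\la\xi\ra a\leq\la\xi\ra a$ and, for $\xi<\zeta$,
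\[
\la\zeta\ra a\leq\la\xi\ra a,\qquad \la\zeta\ra a\wedge\la\xi\ra b\leq\la\zeta\ra(a\wedge\la\xi\ra b).
\]
A \emph{Japaridze algebra} is a Boolean algebra with operators $[\xi]=\neg\la\xi\ra\neg$ such that $[\xi]\top=\top$, $[\xi](a\to b)\leq[\xi]a\to[\xi]b$, $[\xi]([\xi]a\to a)\leq[\xi]a$ and, for $\xi<\zeta$, $[\xi]a\leq[\zeta]a$ and $\la\xi\ra a\leq[\zeta]\la\xi\ra a$.
\end{definition}

Reflection algebras are the models of the Reflection Calculus $\RC$, and they include the Japaridze algebras. We set $\rho_\xi(a)=\infty$ if $a$ starts an infinite $<_\xi$-descending chain, and otherwise
\[
\rho_\xi(a)=\sup\{\rho_\xi(b)+1: b<_\xi a\}.
\]
Thus $\rho_\xi(a)\geq\alpha$ if and only if for each $\beta<\alpha$ there is $b<_\xi a$ with $\rho_\xi(b)\geq\beta$. If $a\leq a'$ then $\rho_\xi(a)\geq\rho_\xi(a')$, and a map that preserves $<_\xi$ cannot lower $\rho_\xi$.

The \emph{consistency sequence} of $a$ is $\vec\rho(a)=\la\rho_\xi(a)\ra_{\xi<\Lambda}$. It is non-increasing. We call $a$ \emph{grounded} if $\rho_0(a)<\infty$.

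\subsection{Hyperexponentials and $\ell$-sequences}

We use the following from \cite{FJhyp,FJmod,FJ}. The hyperexponentials $e^\eta$ are normal functions with $e^\eta0=0$, $e^0=\mathrm{id}$, $e^1\alpha=-1+\omega^\alpha$ and $e^{\eta+\eta'}=e^\eta e^{\eta'}$. For $\lambda$ infinite and additively indecomposable,
\begin{equation}\label{eq:rec}
e^\lambda(\beta+1)=\sup_{\eta<\lambda}e^\eta(e^\lambda\beta+1).
\end{equation}
Put $\ell0=0$ and $\ell(\alpha+\omega^\beta)=\beta$. The hyperlogarithms $\ell^\eta$ satisfy $\ell^1=\ell$ and
\begin{equation}\label{eq:adj}
\ell^\eta e^\eta\beta=\beta,\qquad\alpha<e^\eta\beta\ \Rightarrow\ \ell^\eta\alpha<\beta .
\end{equation}

\begin{definition}[\cite{FJmod}]
A function $f\colon\Lambda\to\On$ is an \emph{$\ell$-sequence} if, whenever $0<\zeta<\Lambda$, we have $f(\zeta)\leq\ell^{-\xi+\zeta}f(\xi)$ for all sufficiently large $\xi<\zeta$. It is \emph{exact} if equality holds for all $\xi<\zeta$.
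\end{definition}

The following is a variant of the characterizations in \cite{FJmod}.

\begin{lemma}\label{lem:lseq}
A function $f\colon\Lambda\to\On$ is an $\ell$-sequence if and only if, whenever the arguments are below $\Lambda$,
\[
\text{\rm(i)}\ \ f(\xi+1)\leq\ell f(\xi)\qquad\text{and}\qquad\text{\rm(ii)}\ \ e^\eta f(\xi+\eta)\leq f(\xi).
\]
\end{lemma}

\begin{proof}
Condition (i) is the definition at successors. Let $f$ be an $\ell$-sequence; we prove (ii) by induction on $\zeta=\xi+\eta$, assuming $\eta>0$. For large $\mu\in[\xi,\zeta)$, the definition and \eqref{eq:adj} give $e^{-\mu+\zeta}f(\zeta)\leq f(\mu)$. Now apply $e^{-\xi+\mu}$ and the induction hypothesis.

Conversely, assume (ii) and let $\zeta$ be a limit. Since $f$ is non-increasing, for large $\xi<\zeta$ it has a constant value $\alpha$ on $[\xi,\zeta)$, and $\lambda=-\xi+\zeta$ is additively indecomposable. By (ii), $e^\eta\alpha=\alpha$ for all $\eta<\lambda$. Let $\beta$ be largest with $e^\lambda\beta\leq\alpha$. If this inequality were strict, \eqref{eq:rec} would give $e^\lambda(\beta+1)\leq\alpha$. Hence $\alpha=e^\lambda\beta$, and (ii) yields $f(\zeta)\leq\beta=\ell^\lambda\alpha$.
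\end{proof}

\subsection{Worms}

We write worms as words, and use $A\vdash B$ and $A\equiv B$ for implication and equivalence in $\glp$. By $\W_\xi$ we denote the worms with all modalities at least $\xi$. The head $h_\xi A$ is the longest initial part of $A$ that lies in $\W_\xi$, and the remainder $r_\xi A$ is what is left. The $<_\xi$-rank of $A$ among worms is $o_\xi(A)$.

\begin{theorem}[\cite{Bek05,FJ}]\label{thm:FJ}\
\begin{enumerate}
\item $o_\xi$ is an isomorphism from $\la\W_\xi/{\equiv},<_\xi\ra$ onto $\On$.
\item $A\equiv h_\xi A\wedge r_\xi A$ and $o_\xi(A)=o_\xi(h_\xi A)$.
\item If $C\in\W_{\xi+1}$ and $B\in\W_\xi$, then $C\xi B\equiv C\wedge\xi B$ and $o_\xi(C\xi B)=o_\xi(B)+\omega^{o_{\xi+1}(C)}$.
\item If $A\in\W_{\xi+\eta}$, then $o_\xi(A)=e^\eta o_{\xi+\eta}(A)$.
\item $o_{\xi+\eta}(A)=\ell^\eta o_\xi(A)$ for every worm $A$.
\end{enumerate}
\end{theorem}

In particular, if $C\in\W_\xi$ and $o_\xi(C)<o_\xi(A)$ then $C<_\xi A$. If $C\in\W_\xi$ contains the modality $\xi+\eta$, then $o_\xi(C)\geq o_\xi(\la\xi+\eta\ra\top)$. The latter ordinal is at least $\eta$, and it exceeds $o_\xi(A)$ for every $A$ with modalities below $\xi+\eta$. So passing to a smaller worm of $\W_\xi$ never raises the largest modality.

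We need three more facts from \cite{Bek05,BFJ,Das}. A conjunction of worms is equivalent to a worm with no new modalities. An implication between formulas built from $\top$, $\wedge$ and diamonds that is provable in $\glp$ has an $\RC$-derivation using only its own modalities, and so holds in reflection algebras. Finally, for each closed formula $\phi$, the formula $\la0\ra\phi$ is equivalent to $\bot$ or to $\la0\ra A$ for some worm $A$.

\section{Consistency sequences in arbitrary algebras}\label{sec:general}

In this section we show that the inequalities of Lemma \ref{lem:lseq} hold for ranks in every reflection algebra, and that there are no other constraints.

\subsection{Two inequalities}

Fix a reflection algebra of length $\Lambda$.

\begin{lemma}\label{lem:sum}
If $\xi+1<\Lambda$, $\rho_{\xi+1}(a)\geq\beta$ and $\rho_\xi(b)\geq\alpha$, then
\[\rho_\xi(a\wedge\la\xi\ra b)\geq\alpha+\omega^\beta.\]
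\end{lemma}

\begin{proof}
We use induction on $\beta$, for all $a,b,\alpha$. Write $c=a\wedge\la\xi\ra b$. The case $\beta=0$ holds since $b<_\xi c$, and limit cases follow by continuity.

If $\rho_{\xi+1}(a)\geq\beta+1$, pick $a'<_{\xi+1}a$ with $\rho_{\xi+1}(a')\geq\beta$. Set $b_0=b$ and $b_{n+1}=a'\wedge\la\xi\ra b_n$. By the induction hypothesis, $\rho_\xi(b_n)\geq\alpha+\omega^\beta\cdot n$. We have $b_0<_\xi c$, and if $b_n<_\xi c$ then
\[
c\leq\la\xi+1\ra a'\wedge\la\xi\ra b_n\leq\la\xi+1\ra b_{n+1}\leq\la\xi\ra b_{n+1}.
\]
So all $b_n$ lie below $c$, whence $\rho_\xi(c)\geq\alpha+\omega^{\beta+1}$.
\end{proof}

\begin{lemma}\label{lem:exp}
If $\xi+\eta<\Lambda$ and $\rho_{\xi+\eta}(a)\geq\beta$, then $\rho_\xi(a)\geq e^\eta\beta$.
\end{lemma}

\begin{proof}
We use induction on $\eta$, for all $\xi,a,\beta$. The cases $\eta=0$ and $\beta=0$ are trivial. For $\eta=1$ and $\beta>0$ we have $a=a\wedge\la\xi\ra\top$, and Lemma \ref{lem:sum} applies. If $\eta$ is a sum of two smaller ordinals, use the induction hypothesis twice.

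For $\eta$ infinite and additively indecomposable we use a side induction on $\beta$, for all $\xi$ and $a$. Only the successor step needs an argument. Suppose that $b<_{\xi+\eta}a$ and $\rho_{\xi+\eta}(b)\geq\beta$, and let $\mu<\eta$. Since $\xi+\mu+\eta=\xi+\eta$, the side hypothesis gives $\rho_{\xi+\mu}(b)\geq e^\eta\beta$. Hence $\rho_{\xi+\mu}(a)\geq e^\eta\beta+1$, and the main hypothesis gives $\rho_\xi(a)\geq e^\mu(e^\eta\beta+1)$. By \eqref{eq:rec}, $\rho_\xi(a)\geq e^\eta(\beta+1)$.
\end{proof}

\begin{corollary}\label{cor:necessary}
If $a$ is grounded, then $\vec\rho(a)$ is an $\ell$-sequence.
\end{corollary}

\begin{proof}
Lemma \ref{lem:exp} gives (ii) of Lemma \ref{lem:lseq}. For (i), we may assume that $\gamma=\rho_\xi(a)$ is positive, say $\gamma=\alpha+\omega^{\ell\gamma}$. Choose $b<_\xi a$ with $\rho_\xi(b)\geq\alpha$. Then $a=a\wedge\la\xi\ra b$, so Lemma \ref{lem:sum} gives $\alpha+\omega^{\rho_{\xi+1}(a)}\leq\gamma$. Thus $\rho_{\xi+1}(a)\leq\ell\gamma$.
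\end{proof}

\begin{corollary}\label{cor:rigid}
Let $a$ be the value of a worm $A$ with modalities below $\Lambda$. Then $\rho_\xi(a)\geq o_\xi(A)$ for all $\xi<\Lambda$. If equality holds for $\xi=0$, it holds for all $\xi$.
\end{corollary}

\begin{proof}
The first claim holds because evaluation preserves $<_\xi$ on the worms of $\W_\xi$ below $A$. For the second, use induction on $\zeta>0$. For large $\xi<\zeta$,
\[
\rho_\zeta(a)\leq\ell^{-\xi+\zeta}\rho_\xi(a)=\ell^{-\xi+\zeta}o_\xi(A)=o_\zeta(A).\qedhere
\]
\end{proof}

\subsection{Realizing $\ell$-sequences}

Given an $\ell$-sequence $f$ on $\Lambda$, define the set of worms
\[
\Phi_f=\{\xi B:\xi<\Lambda,\ B\in\W_\xi,\ o_\xi(B)<f(\xi)\}.
\]
The next lemma restates for worms an approximation argument from \cite{FJmod}.

\begin{lemma}\label{lem:approx}
Every finite subset of $\Phi_f$ follows from a worm $A$, with no new modalities, such that $o_\zeta(A)\leq f(\zeta)$ for all $\zeta<\Lambda$.
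\end{lemma}

\begin{proof}
For each initial modality keep only the strongest of the given worms, and concatenate these in order of decreasing initial modality. Suppose that $C\in\W_{\xi+1}$ is the part built so far, and that it obeys the bound. Consider $A=C\xi B\equiv C\wedge\xi B$.

For $\zeta>\xi$ we have $o_\zeta(A)=o_\zeta(C)$. Next, either $C=\top$ or $o_{\xi+1}(C)\leq f(\xi+1)\leq\ell f(\xi)$. In both cases
\[
o_\xi(A)\leq o_\xi(B)+\omega^{\ell f(\xi)}\leq f(\xi),
\]
because $o_\xi(B)<f(\xi)$. Finally, for $\zeta<\xi$, Lemma \ref{lem:lseq} gives $o_\zeta(A)=e^{-\zeta+\xi}o_\xi(A)\leq f(\zeta)$.
\end{proof}

\begin{lemma}\label{lem:closed}
In the Lindenbaum algebra of closed formulas of $\glp_\Lambda$, every worm $A$ has $\rho_\xi(A)=o_\xi(A)$.
\end{lemma}

\begin{proof}
If $\la0\ra\phi$ is consistent, write $\la0\ra\phi\equiv 0A_\phi$. If moreover $\psi<_0\phi$, then $\la0\ra\psi$ is consistent and $0A_\phi\vdash00A_\psi$, so that $o_0(A_\psi)<o_0(A_\phi)$. Hence $\rho_0(\phi)\leq o_0(A_\phi)$. Take $\phi=A$ and apply Corollary \ref{cor:rigid}.
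\end{proof}

\begin{theorem}\label{thm:general}
For any ordinal $\Lambda>0$ and $f\colon\Lambda\to\On$, the following are equivalent:
\begin{enumerate}
\item $f=\vec\rho(a)$ for an element $a$ of a Japaridze algebra of length $\Lambda$;
\item $f=\vec\rho(a)$ for an element $a$ of a reflection algebra of length $\Lambda$;
\item $f$ is an $\ell$-sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{cor:necessary}, it remains to derive 1 from 3. Choose $\Lambda'\geq\Lambda$ above all modalities in $\Phi_f$. Let $\mathcal J$ be the algebra of closed formulas of $\glp_{\Lambda'}$, and let $F$ be the filter generated by $\Phi_f$. On the Boolean algebra $\mathcal J\times\mathcal J/F$ define, for $\xi<\Lambda$,
\[
[\xi]z=d([\xi]pz),\qquad\text{where }p(a,x)=a\text{ and }d(a)=(a,a/F).
\]
Both $p$ and $d$ commute with all operations. Each side of each axiom takes its values in the range of $d$, where $p$ is an isomorphism onto $\mathcal J$. So we have a Japaridze algebra, in which $\rho_\xi(z)\leq\rho_\xi(pz)$ and $\rho_\xi(da)=\rho_\xi(a)$.

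Let $c=(0,1)$. Then $z<_\xi c$ if and only if $\la\xi\ra pz\in F$. Taking $z=dB$ with $B\in\W_\xi$ and $o_\xi(B)<f(\xi)$ shows that $\rho_\xi(c)\geq f(\xi)$. Conversely, if $z<_\xi c$ then $pz<_\xi A$ for a worm $A$ as in Lemma \ref{lem:approx}. By Lemma \ref{lem:closed}, $\rho_\xi(z)<o_\xi(A)\leq f(\xi)$.
\end{proof}

\begin{example}
The $\ell$-sequence $\la\omega^{\omega+1},\omega,1,0,\ldots\ra$ is a consistency sequence, although $\ell^2\omega^{\omega+1}=0$. So the equations of Theorem \ref{thm:FJ}.5 do not extend to arbitrary elements even as upper bounds.
\end{example}

\section{Algebras of theories}\label{sec:theories}

We now describe the arithmetical setting of \cite{BP}. From here on $\Lambda$ is a recursive limit ordinal. It is given by an elementary well-ordering in which $\lambda+n$, for $\lambda$ zero or a limit, is coded as a pair. The elementary numbering of ordinals is chosen so that it can be extended.

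\subsection{Iterated truth and reflection}

Let $\mathcal L_0$ be the language of elementary arithmetic $\ea$, with or without an extra unary predicate $X$. For each limit $\lambda<\Lambda$ add a predicate $\T_\lambda$, and let $\mathcal L_\lambda$ consist of $\mathcal L_0$ and the $\T_\mu$ with $\mu<\lambda$. The base theory $\UTB$ is $\ea$ together with
\[
\forall\vec x\,\big(\phi(\vec x)\leftrightarrow\T_\lambda(\ulcorner\phi(\dot{\vec x})\urcorner)\big)\qquad\text{for }\phi\in\mathcal L_\lambda,
\]
and $\neg\T_\lambda(\bar n)$ for each $n$ that is not an $\mathcal L_\lambda$-sentence. There is no induction for the new predicates. Adding further truth predicates with their axioms is conservative \cite[Lemma 2.1]{BP}. For $\Lambda=\omega$ and without $X$, the theory $\UTB$ is just $\ea$.

A \emph{theory} is $\UTB$ plus a set of sentences given by an r.e.\ index $v$. Its provability predicate is $\Box_v$, where proofs carry witnesses for the axioms they use, and $\Box$ is provability in $\UTB$. We identify a sentence $\phi$ with the theory $\UTB+\phi$, and write $\vdash\phi$ for $\UTB\vdash\phi$. Each $Y\subseteq\N$ determines a standard model $\N_Y$ of $\UTB$ in which $X$ denotes $Y$. A theory is \emph{sound} if it holds in every $\N_Y$.

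The classes $\Pi_n$, $n<\omega$, are the usual ones over $\mathcal L_0$. The class $\Pi_{\lambda+n}$ consists of the $\Pi_{n+1}$ formulas over $\mathcal L_\lambda\cup\{\T_\lambda\}$, and $\Sigma_\gamma$ is dual to $\Pi_\gamma$. We take all classes up to equivalence in $\UTB$, so that $\Pi_\gamma\cup\Sigma_\gamma\subseteq\Pi_{\gamma'}\cap\Sigma_{\gamma'}$ for $\gamma<\gamma'$. Put
\[
\PP_\xi=\Pi_{1+\xi}\ \text{ if $X$ is absent},\qquad\PP_\xi=\Pi_{3+\xi}\ \text{ if $X$ is present},
\]
and let $\SG_\xi$ be the dual class. Uniform $\PP_\xi$-reflection is finitely axiomatizable \cite{BP}. We need this uniformly in the theory.

\begin{lemma}\label{lem:R}
There is a formula $\tau_\xi(x)\in\PP_\xi$, computable from $\xi$, such that
\[
R_\xi(v):=\forall x\,(\Box_v\tau_\xi(\dot x)\to\tau_\xi(x))
\]
satisfies $\vdash\forall v,\vec x\,(R_\xi(v)\wedge\Box_v\pi(\dot{\vec x})\to\pi(\vec x))$ for every $\pi\in\PP_\xi$.
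\end{lemma}

\begin{proof}
If $\PP_\xi$ is purely arithmetical, take a partial truth definition. Otherwise let $P$ be the last predicate allowed in $\PP_\xi$. The biconditionals express the others by bounded formulas in $P$. Let $\iota(x)$ be the bounded formula saying that $P\cap[0,x)$ has a code.

Evaluating bounded formulas on such codes gives a partial truth definition over $\UTB+\forall x\,\iota(x)$; see \cite[Appendix]{BP}. From it we get $\mathrm{Tr}\in\PP_\xi$ such that $\pi(\vec x)\to\mathrm{Tr}(\ulcorner\pi(\dot{\vec x})\urcorner)$ is provable outright, while the converse follows from $\forall x\,\iota(x)$. Indeed, if $\PP_\xi$ has one quantifier block, let $\mathrm{Tr}$ say that no coded initial segment of $P$ yields a counterexample. If it has more, give the truth definition the premise $\forall x\,\iota(x)$.

Let $\tau_\xi(2x)$ be $\iota(x)$ and $\tau_\xi(2x+1)$ be $\mathrm{Tr}(x)$. Since $\ea\vdash\forall x\,\Box\iota(\dot x)$, the even instances of $R_\xi(v)$ give $\forall x\,\iota(x)$, and then the odd ones give reflection for $\pi$.
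\end{proof}

Note that $R_\xi(v)\in\PP_\xi$. Applying the lemma to $\chi(\vec x)\to\tau_\xi(y)$, we see that for each $\chi\in\SG_\xi$ the theory $\UTB$ proves the following \emph{absorption principle}:
\begin{equation}\label{eq:abs}
\text{if }\chi(\vec x),\ R_\xi(v),\text{ and $w$ is a subtheory of }v+\chi(\dot{\vec x}),\text{ then }R_\xi(w).
\end{equation}
As $R_\xi(w)$ implies that $w$ is consistent, G\"odel's second theorem gives the unboundedness theorem of Kreisel and L\'evy \cite{KL}.

\begin{lemma}\label{lem:KL}
If $\chi\in\SG_\xi$ is a sentence and $V+\chi\vdash R_\xi(V)$, then $V+\chi$ is inconsistent.
\end{lemma}

Put $U\leq V$ if $\UTB$ proves that $V$ is a subtheory of $U$, and set $\la\xi\ra U=R_\xi(U)$. By Lemma \ref{lem:R} and \eqref{eq:abs}, the theories modulo provable equivalence form a reflection algebra, with union as meet. We have $V<_\xi U$ if and only if $U\vdash R_\xi(V)$. From now on \emph{$\rho_\xi$ is the rank in this algebra}. The value of a worm $A$ is a sound sentence, denoted $A^*$. Observe that $(r_\xi A)^*\in\SG_\xi$.

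\subsection{Reduction}

We rely on two conservation theorems.

\begin{theorem}[{\cite[Theorems 1, 2 and Section 5]{BP}}]\label{thm:BP}
Let $\phi$ be a sentence and $\pi$ a sentence in $\PP_\eta$.
\begin{enumerate}
\item If $R_{\eta+1}(\phi)\vdash\pi$, then $Q_k\vdash\pi$ for some $k$, where $Q_0=\top$ and $Q_{k+1}=R_\eta(\phi\wedge Q_k)$.
\item If $\lambda>\eta$ is a limit and $R_\lambda(\phi)\vdash\pi$, then $R_\zeta(\phi)\vdash\pi$ for some $\zeta<\lambda$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:red}
Let $\top\neq C\in\W_\xi$ and let $\pi\in\PP_\xi$ be a theorem of $C^*$. Then $R_\xi(B^*)\vdash\pi$ for some $B\in\W_\xi$ with $B<_\xi C$.
\end{lemma}

\begin{proof}
We use induction on $o_\xi(C)$. Write $C=\zeta C_0$. If $\zeta=\xi$, take $B=C_0$. Otherwise it suffices to find $C_1\in\W_\xi$ with $C_1<_\xi C$ and $C_1^*\vdash\pi$. For then we may take $B=\top$ if $C_1=\top$, and use the induction hypothesis if not.

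If $\zeta$ is a limit, Theorem \ref{thm:BP}.2 provides $C_1=\eta C_0$ with $\xi\leq\eta<\zeta$. If $\zeta=\eta+1$, put $q_0=\top$ and $q_{k+1}=\la\eta\ra(C_0\wedge q_k)$. Each $q_k$ is equivalent to a worm in $\W_\xi$, and by induction $C\vdash q_{k+1}\vdash\la\xi\ra q_k$. By Theorem \ref{thm:BP}.1, some $q_k$ will serve as $C_1$.
\end{proof}

\subsection{Sentences and theories}

The predicate $[\xi]\phi=\neg R_\xi(\neg\phi)$ is in $\SG_\xi$. By Lemma \ref{lem:R} it is provably $\SG_\xi$-complete and closed under modus ponens, so it obeys L\"ob's theorem. Hence the sentences form a Japaridze algebra inside the algebra of theories. We check that it has the same ranks, by a fixed point of the kind used for partial conservativity \cite{Lin}.

\begin{lemma}\label{lem:sent}
For each theory $U$ and $\xi<\Lambda$ there is a sentence $\chi$, sound if $U$ is, such that $R_\xi(U)\vdash R_\xi(\chi)$ and, for all $\zeta\leq\xi$, $\chi$ and $U$ have the same $<_\zeta$-predecessors.
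\end{lemma}

\begin{proof}
Combine into one formula $\vartheta(x)$, by cases on $x$ modulo a fixed number, the formula $\tau_\xi$ and all $R_\zeta$ with $\zeta\leq\xi$. If $\lambda\leq\xi<\lambda+\omega$ for a limit $\lambda$, use $\T_\lambda$ in place of the $R_\zeta$ with $\zeta<\lambda$, so that only finitely many formulas are combined. Let $\chi$ say:
\begin{quote}
whenever $p$ is a $U$-proof of $\vartheta(\dot x)$, either $\vartheta(x)$ holds, or some $q\leq p$ is a proof from $\chi$ of an instance $\vartheta(\dot y)$ such that $\neg\vartheta(y)$.
\end{quote}
If $U$ is sound, so is $\chi$. For standard $p$ the theory $\chi$ refutes the second alternative, so it proves every instance of $\vartheta$ that $U$ proves.

Conversely, let $q$ be a proof of $\vartheta(\bar m)$ from $\chi$. Then $U+\neg\vartheta(\bar m)$ proves $\chi$: the second alternative covers all $p\geq q$, and $U$ proves the conclusions of its finitely many proofs below $q$. Hence $U\vdash\vartheta(\bar m)$. This last argument can be carried out in $\ea$, which gives $R_\xi(U)\vdash R_\xi(\chi)$.
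\end{proof}

Thus any $<_\xi$-predecessor of a sentence can be replaced by a sentence of the same rank. By induction, a sentence has the same ranks among sentences as among theories.

\section{Ranks in the presence of a free predicate}\label{sec:free}

In this section the language contains $X$. So $\Pi_2\subseteq\SG_\xi$ for all $\xi$, and $\Pi_2$ statements about $X$ can be absorbed. We will use $X$ to code comparisons of ranks.

\subsection{The ranks of worms}

\begin{lemma}[after \cite{PW}]\label{lem:wf}
If $U$ is sound, then $\rho_0(U)$ is a recursive ordinal.
\end{lemma}

\begin{proof}
As $<_0$ is r.e., it suffices to exclude a chain $U>_0U_1>_0U_2>_0\ldots$ Given one, let $Y=\{U_1,U_2,\ldots\}$ and
\[
\sigma=\forall v\,\big(X(v)\to\exists w\,(X(w)\wedge\Box_vR_0(\dot w))\big).
\]
The sentence $\phi=\sigma\wedge\exists v\,(X(v)\wedge R_0(v))$ holds in $\N_Y$. Reasoning from $\phi$, take such a $v$ and a corresponding $w$. Then $v+\sigma+X(\dot w)$ proves $\phi$, so \eqref{eq:abs} gives $R_0(\phi)$. Thus $\phi$ proves its own consistency, which is impossible.
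\end{proof}

Fix $\xi$, and write $R$ and $\tau$ for $R_\xi$ and $\tau_\xi$.

\begin{definition}
By recursion on $\alpha$, call a theory $V$ \emph{$\alpha$-reducible} if each $\PP_\xi$-theorem of $V$ is provable in $\UTB$ or follows from $R(V')$, where $V'$ is $\beta$-reducible for some $\beta<\alpha$.
\end{definition}

By Lemma \ref{lem:red}, $C^*$ is $o_\xi(C)$-reducible for all $C\in\W_\xi$. The next proof uses Schmerl's reflexive induction \cite{Sch}.

\begin{lemma}\label{lem:compare}
If $V$ is $\alpha$-reducible, $\chi\in\SG_\xi$ is a sentence and $V+\chi$ is sound, then $\rho_\xi(V+\chi)\leq\alpha$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of pairs $\la u,v\ra$ such that, for some $\beta$, the theory $v$ is $\beta$-reducible and $\rho_\xi(u)\geq\beta$. Let $\sigma$ be the $\Pi_2$ sentence saying that, whenever $X(\la u,v\ra)$ and $\Box_v\tau(\dot x)$, either $\Box\tau(\dot x)$ or there are $u',v'$ with
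\begin{equation}\label{eq:sim}
X(\la u',v'\ra)\ \wedge\ \Box_uR(\dot u')\ \wedge\ \Box(R(\dot v')\to\tau(\dot x)).
\end{equation}
By the definitions of reducibility and rank, $\sigma$ holds in $\N_Y$. We claim that $\UTB$ proves
\[
\psi:=\ \sigma\to\forall u,v\,\big(X(\la u,v\ra)\wedge R(u)\to R(v)\big).
\]
By L\"ob's theorem we may assume $\Box\psi$. Suppose $\sigma$, $X(\la u,v\ra)$, $R(u)$ and $\Box_v\tau(\dot x)$; we need $\tau(x)$. If $\Box\tau(\dot x)$, this follows from $R(u)$. Otherwise take $u',v'$ as in \eqref{eq:sim}. Together with $\Box\psi$ we get
\[
\Box_u\big(\sigma\wedge X(\la\dot u',\dot v'\ra)\to\tau(\dot x)\big).
\]
The formula under the box is in $\PP_\xi$, so it holds, and $\tau(x)$ follows. This proves the claim.

Now suppose that $V+\chi\vdash R(U)$ with $\rho_\xi(U)\geq\alpha$. The sentence $\chi'=\chi\wedge\sigma\wedge X(\la\bar U,\bar V\ra)$ is in $\SG_\xi$, and $V+\chi'$ holds in $\N_Y$. By the claim $V+\chi'\vdash R(V)$, contradicting Lemma \ref{lem:KL}.
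\end{proof}

\begin{theorem}\label{thm:worms}
In the language with $X$, we have $\rho_\xi(A^*)=o_\xi(A)$ for all $\xi<\Lambda$ and all worms $A$ with modalities below $\Lambda$.
\end{theorem}

\begin{proof}
Use Corollary \ref{cor:rigid} for $\geq$, and Lemma \ref{lem:compare} with $V=(h_\xi A)^*$ and $\chi=(r_\xi A)^*$ for $\leq$.
\end{proof}

\subsection{The sequences of sound theories}

\begin{theorem}\label{thm:spectra}
In the language with $X$, the consistency sequences of sound theories are exactly the $\ell$-sequences of recursive ordinals. Those of sound sentences are exactly the ones among them that are eventually zero.
\end{theorem}

\begin{proof}
The sequence of a sound theory has the stated form by Lemma \ref{lem:wf} and Corollary \ref{cor:necessary}. Conversely, let $f$ be an $\ell$-sequence with $f(0)$ recursive. Extend the presentation of $\Lambda$ to one of a recursive limit $\Lambda'>\Lambda+f(0)$. All modalities in $\Phi_f$ are below $\Lambda'$.

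The set $\Phi_f$ is r.e. Indeed, $\Lambda$ splits into finitely many intervals $[\mu,\nu)$ on which $f$ is constant. For such an interval choose $A_\mu\in\W_\mu$ with $o_\mu(A_\mu)=f(\mu)$. If $\xi=\mu+\eta<\nu$, then $e^\eta f(\mu)=f(\mu)$ by Lemma \ref{lem:lseq}, so $o_\xi(A_\mu)=\ell^\eta f(\mu)=f(\xi)$. Hence for $B\in\W_\xi$ we have $\xi B\in\Phi_f$ if and only if $B<_\xi A_\mu$.

For a theory $V$ over $\Lambda'$, let $V^-$ be the theory over $\Lambda$ whose axioms are the theorems of $V$ in the smaller language. Provably in $\ea$, $V$ and $V^-$ have the same theorems in that language. So for $\xi<\Lambda$ the sentence $R_\xi(V)$, formed over $\Lambda'$, is equivalent to $R_\xi(V^-)$, formed over $\Lambda$. It follows that $V\mapsto V^-$ preserves $<_\xi$. It also preserves $\alpha$-reducibility, by induction on $\alpha$ and conservativity of the added truth predicates.

Let $V$ be axiomatized over $\Lambda'$ by $\{A^*:A\in\Phi_f\}$. The theory $U=V^-$ is sound, and $\rho_\xi(U)\geq\rho_\xi(V)\geq f(\xi)$ by Corollary \ref{cor:rigid}. Now let $U'<_\xi U$. Then $A^*\vdash R_\xi(U')$ for a worm $A$ as in Lemma \ref{lem:approx}. The sentence $\chi=(r_\xi A)^*$ lies in $\SG_\xi$, hence in the smaller language. Therefore
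\[
((h_\xi A)^*)^-+\chi\vdash R_\xi(U'),
\]
and Lemma \ref{lem:compare} gives $\rho_\xi(U')<o_\xi(A)\leq f(\xi)$. Thus $\vec\rho(U)=f$.

Every sentence lies in some $\SG_\xi$, and if it is consistent then its $\xi$-rank is $0$ by Lemma \ref{lem:KL}. Conversely, if $f(\xi)=0$, the sentence given by Lemma \ref{lem:sent} for $U$ and $\xi$ has sequence $f$.
\end{proof}

\section{Ranks in pure arithmetic}\label{sec:pure}

We now drop $X$, so that $\PP_\xi=\Pi_{1+\xi}$ and there is a single standard model. We assume that $\Lambda\leq\Gamma_0$ carries its usual Veblen notations. All we use of this is that ordinal arithmetic and the functions $o_\xi$ are computable.

\begin{definition}
Let $\kappa_\xi$ be the least ordinal $\kappa$ with $2\cdot\kappa\geq1+\xi$, and let $\Theta_\xi=\omega\cdot\kappa_\xi$.
\end{definition}

Thus $\kappa_n=\lfloor n/2\rfloor+1$ for finite $n$, and $\kappa_{\lambda+n}=\lambda+\lceil n/2\rceil$ for limit $\lambda$. We fix $\xi$ and omit it from $\kappa,\Theta,R,\tau$. Note that $\Pi_{2\beta}\subseteq\SG_\xi$ for $\beta<\kappa$.

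\subsection{Below the threshold}

For small ranks, true sentences of low complexity can do the work of $X$.

\begin{lemma}\label{lem:low}
Let $C\in\W_\xi$ satisfy $o_\xi(C)=\omega\beta+k$ with $\beta<\kappa$ and $k<\omega$, and let $\rho_\xi(U)\geq o_\xi(C)$. Then $\sigma\wedge R(U)\vdash R(C^*)$ for some true sentence $\sigma\in\Pi_{2\beta}$.
\end{lemma}

\begin{proof}
We use induction on $o_\xi(C)$; the case $C=\top$ is trivial. If $k>0$, then $C\equiv\xi B$ with $B\in\W_\xi$, and there is $U'<_\xi U$ with $\rho_\xi(U')\geq o_\xi(B)$. The sentence $\sigma$ given for $B$ and $U'$ satisfies $U+\sigma\vdash C^*$, so by \eqref{eq:abs} it also works for $C$ and $U$.

Now let $k=0<\beta$. For $\gamma<2\beta$ define $\upsilon_\gamma(y)\in\Pi_\gamma$ by letting $\upsilon_0(y)$ be $y=y$ and $\upsilon_{1+\eta}(y)$ be $R_\eta(y)$. Every true $\Pi_\gamma$ sentence follows from a true instance of $\upsilon_\gamma$. Put
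\[
P_\gamma(x):=\exists y\,\big(\upsilon_\gamma(y)\wedge\Box_U(\upsilon_\gamma(\dot y)\to\tau(\dot x))\big).
\]
This formula is in $\Sigma_{\gamma+1}$, and by Lemma \ref{lem:R}
\begin{equation}\label{eq:P}
\vdash\forall x\,(R(U)\wedge P_\gamma(x)\to\tau(x)).
\end{equation}

Call a pair $\la n,\beta'\ra$ with $\beta'<\beta$ \emph{good} if $R(B^*)\vdash\tau(\bar n)$ for some $B\in\W_\xi$ with $o_\xi(B)<\omega(\beta'+1)$. The good pairs form an r.e.\ set. By Lemma \ref{lem:red}, every $n$ with $C^*\vdash\tau(\bar n)$ occurs in one. If $\la n,\beta'\ra$ is good, then $P_{2\beta'}(\bar n)$ is true. To see this, choose $U'<_\xi U$ with $\rho_\xi(U')\geq o_\xi(B)$; the induction hypothesis gives a true $\sigma'\in\Pi_{2\beta'}$ with $U+\sigma'\vdash R(B^*)$.

If $\beta=\beta'+1$, we can therefore take
\[
\sigma=\forall x\,(\Box_{C^*}\tau(\dot x)\to P_{2\beta'}(x)).
\]
It is true, it lies in $\Pi_{2\beta'+2}$, and it has the required property by \eqref{eq:P}.

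If $\beta$ is a limit, then $\beta=2\beta<1+\xi$. Define $P(x)$ like $P_\gamma(x)$, with $\T_\beta$ in place of $\upsilon_\gamma$. Then $P\in\Sigma_\beta\subseteq\PP_\xi$, and \eqref{eq:P} holds for $P$ too. The biconditionals give $\vdash\T_\beta(\ulcorner P_\gamma(\bar n)\urcorner)\to P(\bar n)$ for all $\gamma<\beta$ and $n$. Let $E$ be the r.e.\ set of sentences $P_{2\beta'}(\bar n)$ with $\la n,\beta'\ra$ good, and let $\sigma$ be
\[
\forall s{\in}E\ \T_\beta(s)\ \wedge\ \forall x\,\big(\Box_{C^*}\tau(\dot x)\to\exists s{\in}E\ \Box(\T_\beta(\dot s)\to P(\dot x))\big).
\]
This is a true $\Pi_\beta$ sentence. From $\sigma$, $R(U)$ and $\Box_{C^*}\tau(\dot x)$ we get $P(x)$ by Lemma \ref{lem:R}, and then $\tau(x)$ by \eqref{eq:P}.
\end{proof}

\begin{lemma}\label{lem:below}
If $o_\xi(A)\leq\Theta$, then $\rho_\xi(A^*)=o_\xi(A)$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:rigid} it suffices to show that $A^*\vdash R(U)$ implies $\rho_\xi(U)<o_\xi(A)$. With $\chi=(r_\xi A)^*$, the theory $(h_\xi A)^*$ proves the $\PP_\xi$ sentence $\chi\to R(U)$. By Lemma \ref{lem:KL}, $h_\xi A\neq\top$. So Lemma \ref{lem:red} gives $C=\xi B\in\W_\xi$ with $o_\xi(B)<o_\xi(A)$ and $C^*\wedge\chi\vdash R(U)$. Since $\Theta$ is a limit, $o_\xi(C)<\Theta$.

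If $\rho_\xi(U)\geq o_\xi(C)$, Lemma \ref{lem:low} would give a true $\sigma\in\SG_\xi$ with $C^*\wedge\chi\wedge\sigma\vdash R(C^*)$, against Lemma \ref{lem:KL}. Hence $\rho_\xi(U)<o_\xi(C)\leq o_\xi(A)$.
\end{proof}

\subsection{Above the threshold}

Fix a worm $A$ with $o_\xi(A)>\Theta$, and a computable choice of worms $C_\alpha\in\W_\xi$ with $o_\xi(C_\alpha)=\alpha$ for $\alpha\leq\Theta$. Then $A^*\vdash R(C_\Theta^*)$. We will iterate reflection along a search for witnesses to a sentence $\delta$. If $\delta$ is true, the search goes on forever. If $\delta$ is false, the search has rank below $\Theta$, and the iteration follows from $R(C^*_\Theta)$. We then let $\delta$ assert this very iteration.

\paragraph{Weighted formulas.} We label formulas with weights $|\phi|\leq\kappa$ as follows.
\begin{itemize}
\item Weight $0$: bounded arithmetical formulas.
\item Weight $\beta+1$: formulas $\forall u\exists y\,\psi$ with $\psi$ of weight $\beta$.
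\item Limit weight $\lambda$: formulas $\forall u\,\vartheta$ with $\vartheta$ bounded over $\mathcal L_\lambda\cup\{\T_\lambda\}$.
\end{itemize}
Up to equivalence, the formulas of weight $\beta$ are those of $\Pi_{2\beta}$. Call a weighted formula \emph{admissible} if it has weight $0$ or is $\forall u\,\vartheta$ with $\vartheta\in\PP_\xi$. This is an r.e.\ condition, and it always holds for weights below $\kappa$. Every $\PP_\xi$ formula is equivalent to an admissible one of weight $\kappa$. This is clear if $2\kappa=1+\xi$. Otherwise $\kappa=\beta+1$ and $1+\xi=2\beta+1$, and we can take $\vartheta\in\Sigma_{2\beta}$.

For a sentence $\phi=\forall u\,\vartheta(u)$ of positive weight, write $\phi[i]$ for $\vartheta(\bar i)$. We can compute a formula $\phi_i(y)$ of smaller weight with
\[
\vdash\phi[i]\leftrightarrow\exists y\,\phi_i(y).
\]
At successor weights this is $\psi(\bar i,y)$. At a limit weight $\lambda$, expand the bounded quantifiers of $\vartheta(\bar i)$ and remove $\T_\lambda$ using its axioms. The result is an $\mathcal L_\lambda$-sentence, which we put in weighted form with $y$ as a dummy variable.

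\paragraph{The search.} A \emph{node} is a pair $x=\la\Delta,d\ra$, where $d<\omega$ and $\Delta$ is a finite set of admissible sentences whose members of weight $0$ are true. For nodes, put $\la\Delta',d+1\ra\prec\la\Delta,d\ra$ if $\Delta\subseteq\Delta'$ and, for each $\phi\in\Delta$ of positive weight and each $i\leq d$, some $\phi_i(\bar j)$ belongs to $\Delta'$. Both notions are formalized by $\Sigma_1$ formulas. The diagonal lemma gives $D\in\PP_\xi$ with
\begin{equation}\label{eq:D}
\vdash\forall x\,\big(D(x)\leftrightarrow\forall x'\,(x'\prec x\to\la\xi\ra D(\dot x'))\big).
\end{equation}

\begin{lemma}\label{lem:true}
If all sentences in the node $x$ are true, then $\rho_\xi(D(\bar x))=\infty$.
\end{lemma}

\begin{proof}
Choosing true instances $\phi_i(\bar j)$, we find $x'\prec x$ with only true sentences. By \eqref{eq:D}, $D(\bar x')<_\xi D(\bar x)$. Now repeat.
\end{proof}

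We next treat nodes that contain a false sentence, beginning with weight $1$.

\begin{lemma}\label{lem:one}
If the node $x$ contains a sentence $\phi$ of weight $1$, then
\[
R(C_\Theta^*)\wedge\neg\phi\vdash D(\bar x).
\]
\end{lemma}

\begin{proof}
Take $J\in\PP_\xi$ with $\vdash J(0)$ and $\vdash\forall k\,(J(k+1)\leftrightarrow\la\xi\ra J(\dot k))$. By \eqref{eq:abs} at level $\xi+1$, the sentence $\la\xi+1\ra\top$ proves $\forall k\,(J(k)\to J(k+1))$. So $\ea$ proves that $\la\xi+1\ra\top$ proves each $J(\dot k)$. Since $\Theta\geq\omega$, the sentence $R(C_\Theta^*)$ implies $\la\xi\ra\la\xi+1\ra\top$, and hence $\forall k\,J(k)$.

Write $\phi=\forall u\,\vartheta(u)$. It now suffices to prove in $\UTB$ the statement $\Psi$: for all $i$ and all nodes $z=\la\Delta,d\ra$ with $\phi\in\Delta$,
\[
\neg\vartheta(i)\wedge J(\max(i-d,0))\to D(z).
\]
By L\"ob's theorem, assume $\Box\Psi$. Suppose the antecedent holds, and let $z'\prec z$. If $d\geq i$, then $z'$ would contain a true sentence $\phi_i(\bar j)$, contradicting $\neg\vartheta(i)$. So $k=i-d-1$ is non-negative, and we have $\la\xi\ra J(\dot k)$. By $\Box\Psi$, the theory $J(\dot k)\wedge\neg\vartheta(\dot i)$ proves $D(\dot z')$. As $\neg\vartheta\in\SG_\xi$, \eqref{eq:abs} gives $\la\xi\ra D(\dot z')$. Hence $D(z)$.
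\end{proof}

For higher weights we use a self-referential $\Pi_2$ sentence. It spares us from formalizing ordinal computations in $\UTB$. Say that an ordinal $\alpha\leq\Theta$ \emph{covers} $\la\phi,i,d\ra$ if
\[
\alpha\geq\omega\cdot|\phi|\qquad\text{or}\qquad\alpha>\omega\cdot|\phi_i|+\max(i-d,0).
\]
The first condition implies the second, but we formalize the disjunction as written. Let $G$ be a sentence of weight $1$ that says:
\begin{quote}
if $x=\la\Delta,d\ra$ is a node, $\phi\in\Delta$ has positive weight and $\alpha$ covers $\la\phi,i,d\ra$, then $C_\alpha^*$ proves $G\wedge\neg\phi[i]\to D(\bar x)$.
\end{quote}

\begin{lemma}\label{lem:G}
If $\xi\geq2$, then $G$ is true.
\end{lemma}

\begin{proof}
Note that $G\in\SG_\xi$. Fix $x,\phi,i,\alpha$ as in the statement of $G$, and put $\alpha_0=\omega\cdot|\phi_i|+\max(i-d,0)$. Then $\alpha_0<\alpha$, so $C_\alpha^*\vdash R(C^*_{\alpha_0})$. We derive $D(\bar x)$ in $\UTB$ from $G$, $\neg\phi[i]$ and $R(C_{\alpha_0}^*)$. Let $x'=\la\Delta',d+1\ra\prec x$ be arbitrary; we need $\la\xi\ra D(\dot x')$.

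Suppose $d<i$. Then $\alpha_0$ covers $\la\phi,i,d+1\ra$, which is a true $\Sigma_1$ fact about standard objects and so is available. By $G$, the theory $C^*_{\alpha_0}$ proves $G\wedge\neg\phi[i]\to D(\dot x')$. Now apply \eqref{eq:abs} to $G\wedge\neg\phi[i]$.

Suppose $d\geq i$. Then $\Delta'$ contains $\psi=\phi_i(\dot j)$ for some $j$, and $\neg\phi[i]$ gives $\neg\phi_i(j)$. If $|\phi_i|=0$, this contradicts that $x'$ is a node. Otherwise the standard formula $\phi_i(y)$ has the form $\forall u\,\vartheta(u,y)$ with $\vartheta\in\PP_\xi$, and there is $i'$ with $\neg\vartheta(i',j)$. As $\alpha_0=\omega\cdot|\psi|$, it covers $\la\psi,i',d+1\ra$. By $G$, the theory $C^*_{\alpha_0}$ proves $G\wedge\neg\vartheta(\dot i',\dot j)\to D(\dot x')$. Now apply \eqref{eq:abs} to $G\wedge\neg\vartheta(i',j)$.
\end{proof}

\begin{lemma}\label{lem:above}
$\rho_\xi(A^*)=\infty$.
\end{lemma}

\begin{proof}
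By the diagonal lemma there is an admissible sentence $\delta=\forall u\,\vartheta(u)$ of weight $\kappa$ with $\vdash\delta\leftrightarrow D(\bar x_0)$, where
\[
x_0=\la\{\delta\},0\ra\ \text{ if }\xi\leq1,\qquad x_0=\la\{G,\delta\},0\ra\ \text{ if }\xi\geq2.
\]
We claim that $R(C^*_\Theta)\vdash\delta$. It suffices to derive $D(\bar x_0)$ from $R(C_\Theta^*)$ and $\neg\delta$.

If $\xi\leq1$, then $\kappa=1$ and Lemma \ref{lem:one} does this. If $\xi\geq2$, that lemma handles the case $\neg G$, so assume $G$. Take $i$ with $\neg\vartheta(i)$. Since $\Theta=\omega\cdot|\delta|$ covers $\la\delta,i,0\ra$, the theory $C_\Theta^*$ proves $G\wedge\neg\vartheta(\dot i)\to D(\bar x_0)$. This formula is in $\PP_\xi$, so $R(C_\Theta^*)$ gives $D(\bar x_0)$. The claim follows.

As $R(C^*_\Theta)$ is true, so is $\delta$. By Lemma \ref{lem:G}, all sentences in $x_0$ are true. Hence $\rho_\xi(D(\bar x_0))=\infty$ by Lemma \ref{lem:true}, and $A^*\vdash D(\bar x_0)$.
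\end{proof}

\subsection{The exact range of the calculus}

Lemmas \ref{lem:below} and \ref{lem:above} together determine every rank of every worm. By Lemma \ref{lem:sent}, the result is the same whether ranks are taken among sentences or among theories.

\begin{theorem}\label{thm:threshold}
Let $\Lambda\leq\Gamma_0$ be a limit ordinal with its usual notations. In the language without $X$, for all $\xi<\Lambda$ and all worms $A$ with modalities below $\Lambda$,
\[
\rho_\xi(A^*)=\begin{cases}o_\xi(A)&\text{if }o_\xi(A)\leq\Theta_\xi,\\ \infty&\text{if }o_\xi(A)>\Theta_\xi.\end{cases}
\]
\end{theorem}

\begin{example}
The worm $A=\la3\ra\la2\ra\la3\ra\top$ has
\[
\vec\rho(A^*)=\la\omega^{\omega^{\omega\cdot2}},\omega^{\omega\cdot2},\omega\cdot2,1,0,\ldots\ra\quad\text{and}\quad\vec\rho(A^*)=\la\infty,\infty,\omega\cdot2,1,0,\ldots\ra
\]
with and without $X$, respectively. Without $X$, the next worm $\la2\ra A$ already starts an infinite $<_2$-descending chain, since $\Theta_2=\omega\cdot2$. Its shift $\la4\ra\la5\ra\la4\ra\la5\ra\top$ has $<_4$-rank $\omega\cdot2+1$, since $\Theta_4=\omega\cdot3$. So in pure arithmetic the ranks are not invariant under shifting the modalities, whereas among worms they are.
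\end{example}

\end{document}
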